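\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\R}{\mathcal R}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\uu}{\underline u}
\newcommand{\Sym}{\operatorname{Sym}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Shuffle realizations at arbitrary parameters]{Shuffle realizations of modules for toroidal $\ddot U_{q,d}(\ssl_n)$ at arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the genericity assumptions from Tsymbaliuk's shuffle realization of modules for $\ddot U_{q,d}(\ssl_n)$. Every irreducible module of rational lowest weight is the quotient of a shuffle bimodule by its right action, and this action is free. If $q$ is not a root of unity, the bimodule defined by wheel conditions yields the dual Weyl module, for all $d$ and all spectral parameters. We deduce the characters of Weyl modules at every level and an exact irreducibility criterion.
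\end{abstract}

\maketitle

\section*{Introduction}

Feigin, Jimbo, Miwa and Mukhin \cite{FJMM2} obtained the Fock module of quantum toroidal $\mathfrak{gl}_1$ from a bimodule over the shuffle algebra, by factoring out the right action. Tsymbaliuk \cite[Theorems 2.2, 2.6, 2.7]{T} did the same for $\ddot U_{q,d}(\ssl_n)$, $n\ge3$, reaching Fock modules, their tensor products and Macmahon modules. His theorems require $q,d$ to be multiplicatively independent and the remaining parameters to be generic. Later, Negu\c t \cite{N1} described irreducible modules of quantum loop algebras as quotients of shuffle algebras by the kernel of a residue pairing. He related these quotients to critical $K$-theory in \cite{N2}, and treated Weyl modules of finite type in \cite{N3}.

Here we determine what the bimodule construction produces without genericity. We use Negu\c t's pairing throughout. The main new point is that its kernel is exactly the image of the right action. We do not address the vertex and $L$-operator realizations of \cite{T}.

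The contents are as follows.

$\bullet$ Section 1 introduces the algebras, the bimodules $M(\phi)$ and $S(\uu)$, and certain residue operators. Sections 1--3 apply to the quantum affinization attached to any finite simple graph.

$\bullet$ In Section 2 we prove Theorem \ref{main1}. For all $q^2\ne1$, all $d$ and \emph{every} rational lowest weight $\phi$, the bimodule $M(\phi)$ generated by $1$ is a free right module, and its quotient is the irreducible module $L(\phi)$.

$\bullet$ In Section 3 we assume only that $q$ is not a root of unity.

-- Theorem \ref{main2} identifies the quotient of $S(\uu)$ with the dual of the Weyl module. At some resonances this needs stronger wheel conditions than those of \cite{T}, see Remark \ref{example}.

-- The same theorem shows that a Weyl module always has the character of the corresponding tensor product of Fock modules. For finite Dynkin diagrams, the analogous formula goes back to \cite{CP} and is known, see \cite{BN,FL}. In the toroidal setting, the closest result we know concerns level one modules of toroidal Lie algebras \cite{K}.

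$\bullet$ In Section 4 we find exactly when the quotient of $S(\uu)$ is irreducible, see Theorem \ref{main3}. For a geometric approach to irreducibility of standard modules, see \cite{Nak}.

\section{Definitions and first constructions}

\subsection{The algebra $U$}

Let $I$ be the vertex set of a finite quiver without loops and with at most one arrow between any two vertices. The main example is the \emph{cyclic quiver}: $I=\ZZ/n\ZZ$, $n\ge3$, with arrows $i\to i+1$. Fix $q,d\in\CC^\times$ with $q^2\neq1$. Set
\[
\zeta_{ii}(x,y)=\frac{x-q^{-2}y}{x-y},\qquad
\zeta_{ij}(x,y)=d^{-1}x-qy,\quad \zeta_{ji}(y,x)=qd^{-1}x-y\quad (i\to j),
\]
and $\zeta_{ij}=1$ otherwise. Each variable carries a \emph{color} in $I$, so we often drop the indices. A function of single variables, evaluated on sets of variables, denotes the product of its values. For $z,w$ of adjacent colors, rescaling $w$ by $d^{\pm1}$ gives, up to a common constant,
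\begin{equation}\label{norm}
\zeta(z,w)=z-qw,\qquad \zeta(w,z)=qz-w .
\end{equation}

The algebra $U$ is generated by the coefficients of $e_i(z)=\sum_{r\in\ZZ}e_{i,r}z^{-r}$, of $f_i(z)=\sum_{r\in \ZZ}f_{i,r}z^{-r}$, and of commuting power series $\psi_i^\pm(z)$ in $z^{\mp1}$ with mutually inverse constant terms. The relations are
\begin{gather}
(z-w)^{\delta_{ij}}\zeta_{ji}(w,z)\,e_i(z)e_j(w)=(z-w)^{\delta_{ij}}\zeta_{ij}(z,w)\,e_j(w)e_i(z),\tag{U1}\\
\psi_i^\pm(z)e_j(w)=\frac{\zeta_{ij}(z,w)}{\zeta_{ji}(w,z)}\,e_j(w)\psi^\pm_i(z),\tag{U2}\\
(q-q^{-1})[e_i(z),f_j(w)]=\delta_{ij}\,\delta(z/w)\big(\psi_i^+(z)-\psi_i^-(z)\big),\tag{U3}\\
\Sym_{z_1,z_2}\big[e_i(z_1),[e_i(z_2),e_j(w)]_q\big]_{q^{-1}}=0\quad(i,j\text{ adjacent}),\tag{U4}
\end{gather}
together with their images under the anti-involution $\sigma\colon e_{i,r}\leftrightarrow f_{i,r}$ fixing $\psi_i^\pm(z)$. Here $\delta(z)=\sum_r z^r$ and $[a,b]_x=ab-xba$. For the cyclic quiver, $U$ is the algebra ${}'\ddot U_{q,d}(\ssl_n)$ of \cite{T} without its degree operator. We grade $U$ by $\deg e_{i,r}=-\deg f_{i,r}=1_i\in\ZZ^I$. The graded dual $V^\vee$ of a graded module is a module via $\sigma$.

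A \emph{rational weight} is a tuple $\phi=(\phi_i)_{i\in I}$ of rational functions, regular at $0$ and $\infty$, with $\phi_i(0)\phi_i(\infty)=1$. A \emph{lowest weight vector} of weight $\phi$ satisfies $f_{i,r}v=0$ and $\psi_i^\pm(z)v=\phi_i(z)^\pm v$, where $(\cdot)^\pm$ is the expansion in $z^{\mp1}$. Let $L(\phi)$ be the irreducible graded module generated by such a vector.

\subsection{Shuffle algebras}

For $k\in\NN^I$, take $k_i$ variables of each color $i$. Let $\R_k\subset\CC(z)^{\otimes|k|}$ consist of the functions that are symmetric in each color. Thus every pole has the form ``variable $=$ constant''. Let $\Lambda_k\subset\R_k$ consist of the Laurent polynomials. The spaces $\Lambda=\bigoplus\Lambda_k$ and $\R=\bigoplus\R_k$ are algebras under
\[
(F\star G)(x)=\sum_{x=x'\sqcup x''}F(x')G(x'')\zeta(x',x'').
\]
The monomials $x^r\in\Lambda_{1_i}$ satisfy (U1) and (U4), see \cite[Proposition 1.16]{T}. They generate a subalgebra $S$, which is spanned by the functions
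\begin{equation}\label{span}
\Sym\Big(g(z_1,\dots,z_m)\prod_{a<b}\zeta(z_a,z_b)\Big),\qquad g\text{ a Laurent polynomial}.
\end{equation}

A \emph{wheel} is a triple $(z_1,z_2,w)$ of colors $i,i,j$, with $i,j$ adjacent, such that $\zeta(z_1,z_2)=\zeta(z_2,w)=\zeta(w,z_1)=0$. In the normalization \eqref{norm} it is $\mathsf w(t)=(t,q^2t,qt)$. Let $A\subset\Lambda$ consist of the functions vanishing on all wheels. If a wheel is split between $x'$ and $x''$, then $\zeta(x',x'')=0$. Hence $A$ is a subalgebra containing $S$. It is the shuffle algebra of \cite{T}, after clearing denominators and rescaling by $\prod k_i!$. For generic parameters $A=S$ by Negu\c t's theorem, see \cite{N4} and Section 4.

Let $B$ be $S$ or $A$. Each $B_k$ is a homogeneous ideal of $\Lambda_k$. Put $B'=\bigoplus_{k\ne0}B_k$. Let $\hat B\subset\R$ consist of the fractions $F(x)/p(x)$ with $F\in B$, $p\in\CC[z]$, $p(0)=1$. Thus $\hat A$ is defined in $\R$ by the wheel conditions, and $\hat S$ is spanned by \eqref{span} with $g\in\CC(z)^{\otimes m}$.

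\subsection{Residue operators}

For $H\in\R_k$, single out a variable $z$ of color $i$ and call the others $x$. Define
\begin{align*}
f_{i,r}H&=\frac1{q-q^{-1}}\Big(\Res_{z=0}+\Res_{z=\infty}\Big)\frac{z^rH(x,z)}{\zeta(x,z)}\frac{dz}z,\\
\partial_{i,r}H&=\frac1{q^{-1}-q}\sum_{c\in\CC^\times}\Res_{z=c}\frac{z^rH(x,z)}{\zeta(z,x)}\frac{dz}z .
\end{align*}
The $x$ are indeterminates, so $\partial_{i,r}$ ignores the poles that depend on $x$. Both operators map $\R_k$ to $\R_{k-1_i}$, and are zero if $k_i=0$.

Let $\mathsf T$ be the free algebra on the symbols $e_{i,r}$. Extend $e_{i,r}\mapsto\partial_{i,r}$ to a homomorphism $\theta\mapsto\partial_\theta$ on $\mathsf T$. Up to the factor $(q^{-1}-q)^{-m}$, the function $\partial_{i_m,r_m}\cdots\partial_{i_1,r_1}H$ equals
\begin{equation}\label{iter}
\sum_{c\in(\CC^\times)^m}\Res_{z_m=c_m}\cdots\Res_{z_1=c_1}
\frac{z_1^{r_1}\cdots z_m^{r_m}\,H(z,x)}{\zeta(z,x)\prod_{a<b}\zeta(z_a,z_b)}\prod_a\frac{dz_a}{z_a}.
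\end{equation}
By linearity, the monomial may be replaced with any Laurent polynomial, called the \emph{test function}. The \emph{residue pairing} is
\[
\beta\colon\R_k\to\mathsf T_k^*,\qquad \beta(H)(\theta)=\partial_\theta H\in\CC .
\]
For a fixed denominator of $H$, the functional $\beta(H)$ depends only on finite jets of the numerator at finitely many points.

\begin{lem}\label{res}
(a) All $\partial_{i,r}$ kill $H$ if and only if $H\in\Lambda$.

(b) $\partial_{i,r}(G\star F)=(\partial_{i,r}G)\star F$ for $G\in\R$, $F\in\Lambda$.

(c) $\hat B$ is stable under all $\partial_{i,r}$, and $\hat B\cap\Lambda=B$.

(d) For generic numerical values of $x$,
\[
(f_{i_1,r_1}\cdots f_{i_m,r_m}H)(x)=\partial_{i_m,r_m}\cdots\partial_{i_1,r_1}\big(H(x,\cdot)/\zeta(x,\cdot)\big).
\]

(e) The $\partial_{i,r}$ satisfy (U1). Let $\Sigma\in\mathsf T$ be the left side of (U4), paired with a test function $g(z_1,z_2,w)$ symmetric in $z_1,z_2$. If $q^4\ne1$, then for a constant $\kappa\neq0$,
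\[
\partial_\Sigma H=\kappa\sum_{c\in\CC^\times}\Res_{t=c}\frac{g(\mathsf w(t))H(\mathsf w(t),x)}{\zeta(\mathsf w(t),x)}\frac{dt}{t^3}.
\]
\end{lem}

Part (e) is a variant of the known duality between Serre relations and wheels, cf.\ \cite{NSS}.

\begin{proof}[Proof of Lemma \ref{res}]
(a) Over $\CC(x)$, the function $\zeta(z,x)$ is a unit at every $z=c$.

(b) Summands in which $z$ enters $F$ have no pole at $z=c$. In the others, the factor $\zeta(z,x'')$ cancels.

(c) Stability of $\hat A$ is clear. For $\hat S$, group the summands of \eqref{span} by the position of $z$. After division by $\zeta(z,x)$, the factors involving $z$ are $g$ and some ratios $\zeta(x_b,z)/\zeta(z,x_b)$, so the residue again has the form \eqref{span}. Finally, let $F\in\Lambda$ and $Fp\in B$. Since $p(0)=1$, induction on the degree puts each homogeneous component of $F$ in $B$.

(d) The left side equals $f_{i_1,r_1}\cdots f_{i_m,r_m}$ applied to $H(x,\cdot)/\zeta(x,\cdot)\in\R$. The operators $f$ and $\partial$ agree in degree $1_i$. They also commute: the two compositions have the same integrand, and $1/\zeta(z,w)$ is meromorphic near $z=c$, $w\in\{0,\infty\}$ with poles only along $w=0,\infty$. This gives (d).

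(e) In (U1) the polynomial factors cancel the mixed denominators of \eqref{iter}, so the order of the residues is irrelevant.

By \eqref{iter}, $\partial_\Sigma H$ is a sum over the six orderings $(y_1,y_2,y_3)$ of $z_1,z_2,w$. Each term is the iterated residue of a common function, with constant poles only, times
\[
\epsilon\big/\big(\zeta(y_1,y_2)\zeta(y_1,y_3)\zeta(y_2,y_3)\big).
\]
Here $\epsilon=-q-q^{-1}$ if $y_2=w$, and $\epsilon=1$ otherwise. These six kernels add up to zero: multiplied by all six factors $\zeta$, this is (U4) in $S$.

Fix a point and draw an arrow $y\to y'$ if $\zeta(y,y')$ vanishes there. The factor $1/\zeta(y,y')$ occurs only when $y$ precedes $y'$, so it is always expanded in the same direction. If there is no oriented cycle, a single ordering gives all these directions, and the point contributes zero.

As $q^4\ne1$, the only possible cycle is a wheel, up to $z_1\leftrightarrow z_2$. At a wheel, the ordering $(z_1,z_2,w)$ expands only $1/\zeta(w,z_1)$ in the wrong direction. So the contribution arises from the three kernels containing this factor, with the factor replaced by a delta function. On $\zeta(w,z_1)=0$ what remains of these kernels adds up to zero, while $\zeta(z_1,z_2)$ and $\zeta(z_2,w)$ become proportional. These two factors occur in the orderings $(w,z_1,z_2)$ and $(z_2,w,z_1)$, expanded in opposite directions. A second delta function results. Its coefficient is the double residue of the kernel of $(w,z_1,z_2)$ along the wheel, which is nonzero.
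\end{proof}

\subsection{Shuffle bimodules}

Fix a rational weight $\phi$ and write $F^\phi(x)=F(x)\phi(x)$. Then $\hat B$ is a $B$-bimodule, with $F$ acting by $F^\phi\star H$ on the left and by $H\star F$ on the right. As in \cite[Proposition 1.18]{T}, we complete the operators $f_{i,r}$ by
\begin{equation}\label{action}
e_{i,r}H=(x_i^r)^\phi\star H,\qquad
\psi^\pm_i(z)H=\Big(\phi_i(z)\frac{\zeta(z,x)}{\zeta(x,z)}\Big)^{\pm}H .
\end{equation}
For $q^4\ne1$ this defines a $U$-action on $\hat A$. Indeed, (U1) and (U4) hold in $S$, and their $\sigma$-images follow from Lemma \ref{res}(d,e). Relation (U2) and its image are immediate. In $[e_{i,r},f_{j,s}]H$ all summands cancel, except the one in which the new variable is $z$. That summand gives (U3).

Call a graded subspace $M\subset\R$ \emph{closed} if:
\begin{enumerate}
\item[(i)] $p(x)M\subset\Lambda$ for some nonzero polynomial $p$;
\item[(ii)] each $M_k$ is a $\Lambda_k$-module;
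\item[(iii)] for $H\in M$ and any splitting of its variables, the expansions of $H(x,ty)/\zeta(x,ty)$ at $t=0$ and $t=\infty$ have coefficients in $M\otimes\CC(y)$.
\end{enumerate}
A closed sub-bimodule is stable under the generators of $U$: use (ii) for $\psi$ and (iii) for $f$.

\smallskip\noindent$\bullet$ \emph{The bimodule $M(\phi)=S^\phi\star S\subset\hat S$.} It is spanned by the functions
\begin{equation}\label{Mspan}
\Sym\Big(g(z)\prod_{a\le m}\phi(z_a)\prod_{a<b}\zeta(z_a,z_b)\Big),\qquad m\geq0,\quad g\text{ a Laurent polynomial}.
\end{equation}
It is closed. For (iii), group the summands by the positions of the $y$'s, and note that $\zeta(ty,x)/\zeta(x,ty)$ expands with Laurent polynomial coefficients. The relations of $U$ hold on $M(\phi)$ for $q^2=-1$ too, by continuity in $q$ on the functions \eqref{Mspan}.

\smallskip\noindent$\bullet$ \emph{The bimodule $S(\uu)$.} Here $q$ is not a root of unity. Let $\uu=(u_1,\dots,u_\nu)\in(\CC^\times)^\nu$, with $u_s$ of color $p_s$. Put
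\[
P_i(z)=\prod_{s:\,p_s=i}(z-u_s),\qquad l_i=\deg P_i,\qquad \phi_i(z)=q^{l_i}\frac{P_i(q^{-2}z)}{P_i(z)} .
\]
A \emph{string} of length $m$ is a sequence $t,q^{-2}t,\dots,q^{2-2m}t$ of one color. Let $S(\uu)$ consist of those $H\in\hat A$ such that, for all strings of each color $i$,
\begin{equation}\label{string}
P_i(t)\,H(t,q^{-2}t,\dots,q^{2-2m}t;x)\quad\text{has no pole at any }t\in\CC^\times .
\end{equation}
The cases $m=1,2$ are the pole conditions and the second kind wheel conditions of \cite{T} when $P_i$ has simple roots. They imply the other cases if $u_s/u_{s'}\notin q^{2\ZZ}$ for all $s\ne s'$ of equal color. This covers all $\uu$ that are generic in the sense of \cite{T}.

The space $S(\uu)$ is closed, since its defining conditions pass to the coefficients in (iii). It is also an $A$-bimodule. Indeed, on a string, a summand of a shuffle product survives only if the left factor receives an initial segment. This settles the right action. For the left action, use in addition that the product of $\phi_i$ over the first $j$ entries is $q^{jl_i}P_i(q^{-2j}t)/P_i(t)$.

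\section{Identification of irreducible modules}

\subsection{Isomorphism $\bar M(\phi)\simeq L(\phi)$}

Set $\bar M(\phi)=M(\phi)/(M(\phi)\star S')$.

\begin{thm}\label{main1}
Let $q^2\ne1$, let $d$ be arbitrary, and let $\phi$ be any rational weight. Then $\bar M(\phi)\simeq L(\phi)$ as $U$-modules, and $M(\phi)\simeq L(\phi)\otimes S$ as right $S$-modules.
\end{thm}

This includes the Macmahon weights $\phi_i(z)=\big(\frac{K^{-1}z-Ku}{z-u}\big)^{\delta_{ip}}$ for all $K$, and all products of such weights. We deduce the theorem from a general statement. For closed $M$, let $J(M)\subset\mathsf T$ be the graded annihilator of $\beta(M)$.

\begin{prop}\label{free}
Let $B\in\{S,A\}$ and let $M\subset\hat B$ be a closed right $B$-submodule. Choose homogeneous $G_\alpha\in M$ such that the $\beta(G_\alpha)$ form a basis of $\beta(M)$.

(a) The $G_\alpha$ form a basis of the right $B$-module $M$.

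(b) $M\star B'=M\cap\ker\beta$.

(c) $M=\{H\in\hat B\mid\partial_\theta H=0\text{ for all }\theta\in J(M)\}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{free}]
By (i), each $\beta(M_k)$ is finite-dimensional. Choose $\theta_\alpha\in\mathsf T$ of the same degree as $G_\alpha$, with $\partial_{\theta_\alpha}G_{\alpha'}=\delta_{\alpha\alpha'}$ whenever $\deg G_\alpha=\deg G_{\alpha'}$. Write $|\alpha|$ for the number of variables of $G_\alpha$.

Let $\theta\in J(M)$ be homogeneous and $H\in M$. By \eqref{iter}, $(\partial_\theta H)(ty)$ is obtained by pairing $\theta$ with $H(x,ty)/\zeta(x,ty)$ in the variables $x$. Residues at constant points commute with expansion at $t=\infty$. So (iii) gives $\partial_\theta H=0$, which is the inclusion $\subset$ in (c).

Conversely, let $H\neq0$ be a homogeneous element of the right side of (c). Let $m$ be the largest length of a word $\theta$ with $\partial_\theta H\ne0$. For words of length $m$, Lemma \ref{res}(a,c) gives $\partial_\theta H\in B$. Put
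\[
H'=H-\sum_{|\alpha|=m}G_\alpha\star\partial_{\theta_\alpha}H .
\]
For a word $\theta$ of length $m$, the element $\theta-\sum_{|\alpha|=m}(\partial_\theta G_\alpha)\theta_\alpha$ lies in $J(M)$, so it kills $H$. By Lemma \ref{res}(b), this says that $\partial_\theta H'=0$. Also $J(M)$ kills $H'$. Induction on $m$ shows that $H\in\sum G_\alpha\star B$. This proves (c) and the spanning part of (a).

Suppose $\sum G_\alpha\star F_\alpha=0$ nontrivially. Choose $\alpha$ with $F_\alpha\ne0$ and $|\alpha|$ maximal. Applying $\partial_{\theta_\alpha}$ gives $F_\alpha=0$, a contradiction. This proves (a). Lemma \ref{res}(b) shows that $\beta$ kills $M\star B'$, so (b) follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $M$ be $M(\phi)$ with $B=S$, or $S(\uu)$ with $B=A$. By Lemma \ref{res}(d), $\beta(H)$ records the constants obtained from $H$ by words in the $f_{i,r}$. Hence $M\star B'=M\cap\ker\beta$ is stable under the $f_{i,r}$. It is stable under the $e_{i,r}$ because the two actions commute, and under $\psi_i^\pm(z)$ by (ii). So $\bar M=M/(M\star B')$ is a $U$-module, and $\bar1$ is a lowest weight vector of weight $\phi$.

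Take a nonzero vector of $\bar M$ and a nonzero homogeneous component of largest total degree. Since $\beta$ is injective on $\bar M$, some word in the $f_{i,r}$ sends this component to a nonzero multiple of $\bar1$. The same word kills the other components. Therefore
\begin{equation}\label{socle}
\text{every nonzero submodule of }\bar M\text{ contains }\bar1,\qquad U\bar1\simeq L(\phi).
\end{equation}
For $M=M(\phi)=S^\phi\star S$ we have $\bar M=U\bar1$. Freeness is Proposition \ref{free}(a).
\end{proof}

\section{Identification of Weyl modules}

From now on, $q$ is not a root of unity.

\subsection{Isomorphism $\bar S(\uu)\simeq W(\uu)^\vee$}

Set $\bar S(\uu)=S(\uu)/(S(\uu)\star A')$. The \emph{Weyl module} $W(\uu)$ is generated by a lowest weight vector $v$ of weight $\phi$, with the further relations
\[
e_{i,r_0}e_{i,r_1}\cdots e_{i,r_{l_i}}v=0\qquad(i\in I,\ r_0,\dots,r_{l_i}\in\ZZ).
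\]
By $U_q(\ssl_2)$-theory, every integrable module generated by a lowest weight vector of weight $\phi$ is a quotient of $W(\uu)$.

\begin{thm}\label{main2}
For all $d$ and $\uu$, the following hold.

(a) $S(\uu)\simeq\bar S(\uu)\otimes A$ as right $A$-modules.

(b) The graded dimension of $\bar S(\uu)$ is independent of $d$ and $\uu$. It is the product of the graded dimensions of the $\bar S(u_s)$. For the cyclic quiver, $\dim\bar S(\uu)_k$ is the number of $\nu$-tuples of partitions with $k_i$ boxes of color $i$. Here the box $(a,b)$ of the $s$-th partition has color $p_s-a+b$.

(c) $\bar S(\uu)\simeq W(\uu)^\vee$ as $U$-modules.
\end{thm}

Part (a) is a case of Proposition \ref{free}. Parts (b) and (c) are proved below.

\begin{rem}\label{example}
The conditions \eqref{string} with $m\ge3$ cannot be omitted. Take $\nu=2$, $p_1=p_2=p$ and $u_2=q^2u_1$. The functions $H_m=\prod_{a=1}^m(x_{p,a}-u_1)^{-1}$ satisfy all the conditions of \cite{T}. Now $\partial_{p,0}H_m$ is a nonzero multiple of $\prod_a(x_{p,a}-q^2u_1)^{-1}$. Iterating gives $\beta(H_m)\ne0$, so every $H_m$ survives in the quotient by the right action. But a product of two Fock spaces is zero in degree $m1_p$ for $m\ge3$.
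\end{rem}

\subsection{Specialization maps}

Let $R=\CC[d^{\pm1},u_1^{\pm1},\dots,u_\nu^{\pm1}]$. Define $A_R$ and $S(\uu)_R$ by the same vanishing and divisibility conditions, with numerators in $\Lambda\otimes R$. Put
\[
\Gamma_k=\prod_{i}\prod_{a\ne b}(x_{i,a}-q^2x_{i,b}).
\]
It vanishes on wheels and on strings of length $\geq2$, so $\Gamma_k\Lambda_k/P\subset S(\uu)$.

\begin{lem}\label{gordon}
The space $S(\uu)$ is spanned by the products
\begin{equation}\label{prod}
(\Gamma_{k^0}\,g_0/P)\star(\Gamma_{k^1}g_1)\star(\Gamma_{k^2}g_2)\star\cdots,\qquad g_j\in\Lambda_{k^j}.
\end{equation}
Moreover, $S(\uu)_R$ has an $R$-basis which specializes to a basis of $S(\uu)$ for every $(d,\uu)$. The same holds for $A$, with $P=1$.
\end{lem}

The proof uses a filtration in the style of \cite{FS}. Jindal and Negu\c t \cite{JN} proved generation by such elements for an integral form of the unframed algebra.

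\begin{proof}[Proof of Lemma \ref{gordon}]
The argument works over both $\CC$ and $R$. Let $\lambda$ be a tuple of partitions of the $k_i$. Let $\rho_\lambda$ specialize the variables to strings, whose lengths $m_a$ are the parts of $\lambda$ and whose first entries are $t_a$. Let $\Lambda_\lambda$ consist of the Laurent polynomials in the $t_a$ that are symmetric among strings of equal color and length.

Let $k^j$ count, color by color, the strings of length $>j$, and let $X$ be the product \eqref{prod}. In a nonzero summand of $\rho_\mu(X)$, successive entries of each string lie in strictly later factors. Hence $\rho_\mu(X)=0$ unless $\mu\le\lambda$ in the dominance order of every color. For $\mu=\lambda$ exactly one summand survives:
\[
\rho_\lambda(X)=\frac{D_\lambda}{\prod_aP(t_a)}\prod_jg_j\big(\{q^{-2j}t_a\}_{m_a>j}\big).
\]
Here $D_\lambda$ is the specialized product of the factors $\Gamma$ and $\zeta$. The products of the $g_j$ span an algebra containing all power sums of each group of equal strings. So they span $\Lambda_\lambda$.

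We claim that if $H\in S(\uu)$ and $\rho_\mu(H)=0$ for all $\mu>\lambda$, then
\[
\rho_\lambda(H)\in\Lambda_\lambda D_\lambda\big/\textstyle\prod_aP(t_a).
\]
By \eqref{string}, $\rho_\lambda(H)\prod P(t_a)$ is a Laurent polynomial. Up to a unit, $D_\lambda$ is a product of pairwise coprime contributions from pairs of strings. Consider two strings $x_j=q^{-2j}t_a$ and $y_{j}=q^{-2j}t_b$ with $m_a\ge m_b$.

$\circ$ \emph{Equal colors.} Write $[s]=t_a-q^{2s}t_b$. For fixed $j'$, the pairs $(x_j,y_{j'})$ with $j=j'$, $j<j'$ and $j>j'$ contribute $[1][-1]$, $[-j'-1]/[-1]$ and $[m_a-j']/[1]$, respectively. The total is $\prod_{j'=0}^{m_b-1}[-j'-1][m_a-j']$, a product of distinct linear forms. Where one of them vanishes, the two strings regroup into their union, of length $>m_a$, and their intersection. So $\rho_\lambda(H)$ vanishes there by hypothesis.

$\circ$ \emph{Adjacent colors.} In the normalization \eqref{norm}, the contribution is
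\[
\prod_{j'=0}^{m_b-1}\prod_{j=0}^{m_a-2}(y_{j'}-q^{-1}x_j).
\]
Specialize the string $x$ first, keeping the $y_{j'}$ free. These linear forms are then distinct, and each divides the numerator of $H$ by a wheel condition. Now specialize $y$.

This proves the claim. For each $\lambda$ and each $g$ in a fixed basis of $\Lambda_\lambda$, choose a $\CC$-linear combination of products \eqref{prod}, independent of $(d,\uu)$, with $\rho_\lambda$-image $gD_\lambda/\prod P(t_a)$. The map $\rho_\lambda$ for the minimal $\lambda$ is the identity. By triangularity, the chosen elements form a basis.
\end{proof}

\subsection{Proof of Theorem \ref{main2}(b)}

By Proposition \ref{free}, $\dim\bar S(\uu)_k$ is the rank of $\beta$ on $S(\uu)_k$. For $H\in S(\uu)_{R,k}$ and $\theta\in\mathsf T_k$, Lemma \ref{res}(d) computes $\partial_\theta H$ by expansions at $0$ and $\infty$. Hence $\partial_\theta H\in R$, compatibly with specialization.

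Fix a point $(d,\uu)$, with maximal ideal $\mathfrak m\subset R$. Lift a basis of $\bar S(\uu)_k$ at this point to $G_1,\dots,G_N\in S(\uu)_{R,k}$. By Lemma \ref{gordon},
\[
S(\uu)_{R,k}=\sum_\alpha RG_\alpha+(S(\uu)_R\star A_R')_k+\mathfrak m^jS(\uu)_{R,k}
\]
for $j=1$, and hence for all $j$. The pairing kills the middle term. So every minor of size $N+1$ of the pairing lies in $\bigcap_j\mathfrak m^j=0$. The rank is therefore at most $N$ at every other point. As our point was arbitrary, the rank is constant.

Now choose the $u_s$ in distinct cosets of the group $\Theta=q^\ZZ d^\ZZ$. By Lemma \ref{gordon}, $\Gamma_k\Lambda_k/P$ surjects onto $\bar S(\uu)_k$. So the dual of $\bar S(\uu)_k$ is spanned by the local residues in \eqref{iter}, viewed as functionals of $g\in\Lambda_k$ for $H=\Gamma_kg/P$. They are supported at points whose coordinates lie in $\bigcup_s u_s\Theta$. At such a point, all factors linking different cosets are units and can be absorbed into the test function. The span of the local functionals is thus the tensor product of the spans for the separate $u_s$. This gives the product formula.

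For the cyclic quiver, choose $d$ multiplicatively independent of $q$. Then $\bar S(u_s)$ is the Fock module by \cite[Theorem 2.2]{T}, and its basis is given by partitions colored as stated. \qed

\smallskip
We record one consequence. In degree $m1_i$, the ratio $\Gamma/\prod_{a<b}\zeta(z_a,z_b)$ is a polynomial vanishing on all diagonals. So $\bar S(u_s)_{m1_i}=0$ for $m\ge2$, and the product formula gives
\begin{equation}\label{binom}
\dim\bar S(\uu)_{m1_i}=\binom{l_i}m .
\end{equation}

\subsection{Proof of Theorem \ref{main2}(c)}

Write $W=W(\uu)$. The functional dual to $\bar1$ is a lowest weight vector of $\bar S(\uu)^\vee$. It generates this module by \eqref{socle}, and satisfies the relations of $W$ by \eqref{binom}. We obtain a surjection $W\to\bar S(\uu)^\vee$. By Lemma \ref{res}(d), it sends $\theta v$ to $H\mapsto\beta(H)(\theta)$. Since $W=\mathsf Tv$, it remains to prove:
\begin{equation}\label{goal}
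\text{for each }\xi\in W_k^*\text{ there is }H\in S(\uu)_k\text{ with }\partial_\theta H=\xi(\theta v)\text{ for all }\theta\in\mathsf T_k .
\end{equation}

\smallskip\noindent\emph{Step 1: The surjection is bijective in the degrees $m1_i$.}

The computation is a form of Garland's identity, cf.\ \cite{CP}. The algebra generated by the $e_{i,r}$ with relation (U1) is $\bigoplus_m\Lambda_{m1_i}$. Indeed, ordered monomials span it, and they map to nonzero multiples of the Hall--Littlewood basis with parameter $q^{-2}$, see \cite[III.1--2]{Mac}.

Let $K_m$ be the kernel of $\Lambda_{m1_i}\to W$, $F\mapsto Fv$. By (U2) and (U3), the operators $\psi_i^\pm$ and $f_{i,r}$ act on $Fv$ by the same formulas as on $F^\phi$. The coefficients of $\log\psi_i^\pm$ multiply by nonzero multiples of the power sums, plus constants. So $K_m$ is an ideal. Put
\[
C^{(m)}(t)=\sum_{j\geq 0}C^{(m)}_jt^j=\frac{\prod_{p_s=i}(1-u_st)}{\prod_{a=1}^m(1-x_at)},
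\]
and abbreviate $C=C^{(m)}$. With $t=1/z$ we have
\[
\frac{\phi_i(z)}{\zeta(x,z)}=q^{2m-l_i}\frac{C(q^2t)}{C(t)},\qquad C_j^{(m+1)}(x,z)=t^{-j}\sum_{a\le j}C_at^a .
\]
In the formula for $f_{i,1}$ there is no residue at $z=0$. So $f_{i,1}$ sends $C_j^{(m+1)}$ to a nonzero multiple of the coefficient of $t^{j+1}$ in $(\sum_{a\le j}C_at^a)\,C(q^2t)/C(t)$. That coefficient is $(q^{2j+2}-1)C_{j+1}$.

We have $C_0^{(m)}=1\in K_m$ for $m>l_i$. Hence $C_j^{(m)}\in K_m$ for all $j>l_i-m$. The top degree part of $C_j^{(m)}$ is the complete symmetric polynomial $h_j$. Symmetric polynomials modulo $(h_j)_{j>l_i-m}$ form a space of dimension $\binom{l_i}m$, and inverting $x_1\cdots x_m$ cannot increase the dimension of a finite-dimensional quotient. So $\dim W_{m1_i}\le\binom{l_i}m$, and \eqref{binom} finishes the step.

\smallskip\noindent\emph{Step 2: For $\eta\in W$, the series $e_i(z)\eta$ is killed by a nonzero polynomial in $z$.}

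For $\eta=v$ the polynomial is $P_i$, because $C^{(1)}_{l_i}=P_i(x)$. Suppose that $p_i(z)$ kills $e_i(z)\eta$ for each $i$. By (U1), $e_i(z)e_j(w)\eta$ is killed by $p_j(w)$ and by $p_i(z)(z-w)^{\delta_{ij}}\zeta(w,z)$. These are coprime, so their resultant in $w$ is a nonzero polynomial in $z$ that kills it.

\smallskip\noindent\emph{Step 3: Construction of $H$.}

For $k'\ne0$, define a projection $\pi\colon\R_{k'}\to\Lambda_{k'}$ as follows. Given $G$, add the terms of degree $\ge0$ in the expansion of $G(tx)$ at $t=\infty$ to the terms of degree $<0$ in its expansion at $t=0$. Then put $t=1$.

By induction on $|k'|$ we construct linear maps $\Phi\colon W_{k-k'}\to\R_{k'}$, equal to $\xi$ for $k'=0$, such that
\begin{equation}\label{Phi}
\partial_{i,r}\Phi(\eta)=\Phi(e_{i,r}\eta),\qquad \pi\Phi(\eta)=0\quad(k'\ne0).
\end{equation}
Here $\Phi$ is zero in degrees not bounded by $k$. By Lemma \ref{res}(a), a solution of the first equations is unique up to $\Lambda_{k'}$. Once one exists, the second equation fixes it, and linearity follows.

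Let $\Delta$ be the product of the Vandermonde determinants of all colors. We look for the skew-symmetric function $\Delta\Phi(\eta)$. Taking residues against the monomials $z^r$ identifies polar parts at points of $\CC^\times$ with two-sided series killed by a polynomial. By Step 2, the first equations in \eqref{Phi} therefore prescribe the polar part $h_z$ of $\Delta\Phi(\eta)$ in each variable $z$. Up to a fixed constant, it corresponds to
\[
\Delta\,\zeta(z,x)\,\Phi(e_i(z)\eta),
\]
where $i$ is the color of $z$. Note that $\Delta\zeta(z,x)$ is a polynomial. By induction, the polar part of $h_z$ in another variable $w$, of color $j$, corresponds to
\[
\Delta\,\zeta(z,x)\zeta(w,x)\,\zeta(z,w)\,\Phi(e_j(w)e_i(z)\eta).
\]
By (U1), this equals the polar part of $h_w$ in $z$.

Number the variables, and let $\mathsf p_a$ be the projection onto the polar part in the $a$-th variable. These projections commute, and we have shown that $\mathsf p_bh_a=\mathsf p_ah_b$. Hence $\sum_a\prod_{b<a}(1-\mathsf p_b)h_a$ has all the prescribed polar parts. So does its skew-symmetrization. Dividing by $\Delta$ gives the required solution in $\R_{k'}$.

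Put $H=\Phi(v)$. Then $\partial_\theta H=\Phi(\theta v)$ for all $\theta\in\mathsf T$.

\smallskip\noindent\emph{Step 4: Wheel conditions.}

We show by induction on $|k'|$ that each $\Phi(\eta)$ vanishes on wheels. Let $X(t,x)=\Phi(\eta)(\mathsf w(t),x)$. By induction, all $\partial_{i,r}\Phi(\eta)$ vanish on wheels, so $X$ has no poles in the variables $x$. Since (U4) holds in $W$, Lemma \ref{res}(e) shows that $X$ has no poles in $t$. Thus $X$ is a Laurent polynomial. Restriction to a wheel commutes with scaling, so $X=\pi X=0$.

\smallskip\noindent\emph{Step 5: The conditions \eqref{string}.}

Fix $i$. Let $x$ be the variables of $H$ of color $i$, and $y$ the others. Let $\theta\in J(S(\uu))$ involve only the color $i$. Step 1 gives $\theta v=0$, so $\partial_\theta H=0$. Consequently $\partial_\theta$, acting in $x$, kills every coefficient of the expansion of $H(x,ty)/\zeta(x,ty)$ at $t=\infty$. Apply Proposition \ref{free}(c) to the quiver with the single vertex $i$. It shows that these coefficients lie in $S(\uu)_{k_i1_i}\otimes\CC(y)$. Multiplying back by $\zeta(x,ty)$, we see that $H$ satisfies \eqref{string} in color $i$.

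Hence $H\in S(\uu)$, which proves \eqref{goal}. \qed

\section{Irreducibility}

In this section the quiver is cyclic and $\nu\ge1$. Put $q_1=q^{-1}d$, $q_2=q^2$ and $q_3=q^{-1}d^{-1}$.

\begin{thm}\label{main3}
Let $q$ not be a root of unity. The module $\bar S(\uu)$, or equivalently $W(\uu)$, is irreducible if and only if both of the following hold:
\begin{enumerate}
\item[(1)] neither $q_1$ nor $q_3$ is a root of unity;
\item[(2)] there are no $s\ne s'$ and integers $a,b\ge1$ with
\begin{equation}\label{reson}
u_s=q_1^aq_3^b\,u_{s'},\qquad p_s\equiv p_{s'}-a+b\pmod n .
\end{equation}
\end{enumerate}
\end{thm}

In comparison, \cite[Theorem 2.6]{T} excludes \eqref{reson} for all $a,b\in\ZZ$, and excludes every multiplicative relation between $q$ and $d$.

\begin{proof}[Proof of Theorem \ref{main3}]
Fix $q$. Let $Z_k$ be the set of $(d,\uu)$ with $\dim L(\phi)_k<\dim\bar S(\uu)_k$. By \eqref{socle}, the reducible locus is $\bigcup_k Z_k$. By Theorem \ref{main2}(b), near any point we can choose words $\theta_\alpha$ that give a basis of $\bar S(\uu)_k^*=W(\uu)_k$. The natural map $W(\uu)\to\bar S(\uu)$ has image $L(\phi)$. So $Z_k$ is locally the zero set of the regular function $\det\big(\partial_{\theta_\alpha}(\theta_{\alpha'}\cdot1)\big)$. Thus $Z_k$ is closed, and its components have codimension at most one.

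Let $\mathcal I_k=P\cdot M(\phi)_k$, an ideal of $\Lambda_k$. To a point $c$ of the torus of variables we attach a directed graph. Its vertices are the distinct colored coordinates of $c$, and an extra vertex $*$. Its arrows are:
\begin{itemize}
\item $x\to q_1x$, $x\to q_2x$ and $x\to q_3x$, changing the color by $-1$, $0$ and $+1$;
\item $*\to u_s$ and $q_2u_s\to *$, with $u_s$ and $q_2u_s$ of color $p_s$.
\end{itemize}
These arrows record the zeros of $\zeta$, of $P$ and of $P\phi$. A summand of $P$ times \eqref{Mspan} corresponds to a linear order on the variables and $*$, with $*$ placed just after $z_m$. Apart from $g$, the factors of its numerator that vanish at $c$ correspond to the arrows pointing forward.

\smallskip\noindent\emph{Step 1: Suppose that (2) holds and $q_1^aq_3^b\ne1$ for all nonzero $(a,b)\in\NN^2$. Then $\bar S(\uu)$ is irreducible.}

We check that $\Gamma_k\in\mathcal I_k$ in the completion at each point $c$. By assumption, the graph without its $q_2$-arrows has no oriented cycle. Order the vertices so that all other arrows point backward, and order the variables accordingly.

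In the completion we may take $g$ supported at one point of the orbit of $c$. The symmetrization then reduces to the stabilizer, which permutes blocks of equal coordinates. Within a block, $\prod\zeta$ is a unit divided by a Vandermonde determinant, so a suitable $g$ symmetrizes it to $1$. The remaining factors are units, or linear forms $z_a-q^{-2}z_b$ coming from $q_2$-arrows. Their product divides $\Gamma_k$, so $\Gamma_k\in\mathcal I_k$.

The same argument without $*$ gives $\Gamma_k\in S$. Lemma \ref{gordon} now yields $A=S$ and $S(\uu)=M(\phi)$. Apply Theorem \ref{main1}.

\smallskip\noindent\emph{Step 2: Each hypersurface \eqref{reson} lies in the reducible locus.}

First let $q,d$ be multiplicatively independent, so that $A=S$. Let $c$ consist of the distinct numbers $q_1^xq_3^yu_{s'}$, of color $p_{s'}-x+y$, for $0\le x<a$ and $0\le y<b$. Let $k$ be its degree. The graph contains the $(a-1)(b-1)$ triangles
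\[
(x,y)\to(x+1,y)\to(x+1,y+1)\to(x,y).
\]
It also contains the cycle that runs from $*$ to $(0,0)$, along the boundary through $(0,b-1)$ to $(a-1,b-1)$, and back to $*$. No two of these cycles share an arrow, and in any linear order each has a forward arrow. So all elements of $\mathcal I_k$ vanish at $c$ to order greater than $(a-1)(b-1)$.

But $\Gamma_k$ vanishes there to order exactly $(a-1)(b-1)$. Hence $S(\uu)_k\ne M(\phi)_k$. By Proposition \ref{free}(a), our point lies in the closed set $\bigcup_{k'\le k}Z_{k'}$. Such points are dense in the hypersurface.

\smallskip\noindent\emph{Step 3: If (1) fails, then $\bar S(\uu)$ is reducible.}

Let $q_1$ be a root of unity; the case of $q_3$ is symmetric. Let $N$ be the least positive multiple of $n$ with $q_1^N=1$. Let $c$ consist of the $q_1^xu_1$, of color $p_1-x$, for $0\le x<N$, and let $k$ be its degree. As $Z_k$ is closed, we may assume that $\uu$ is generic.

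Neither $q_2$ nor $q_3$ is a power of $q_1$. So the graph is one $q_1$-cycle together with the arrow $*\to u_1$. The local residue \eqref{iter} of $F/P$ at $c$, taken in the listed order, is thus a nonzero multiple of $F(c)$. Because of the cycle, $F(c)=0$ for $F\in\mathcal I_k$. On the other hand $\Gamma_k(c)\ne0$. Hence $\beta(M(\phi)_k)\ne\beta(S(\uu)_k)$.

\smallskip\noindent\emph{Step 4: Suppose that (1) holds and $q_1^aq_3^b=1$ with $a,b\ge1$. Then $\bar S(\uu)$ is irreducible for generic $\uu$.}

All relations between $q_1$ and $q_3$ are proportional to $(a,b)$. We use the explicit action on a tensor product of Fock modules, see \cite[Proposition 3.3, Lemma 4.1]{FJMM1} or \cite[Proposition 1.7, Lemma 1.9]{T}. The coefficients for adding or removing a box are finite products of factors $\big(\frac{q^{-1}t-q}{t-1}\big)^{\pm1}$. In each factor, either $t$ involves a ratio $u_s/u_{s'}$, or both $t$ and $q^{-2}t$ have the form $q_1^xq_3^y$ with $xy\le0$ and $(x,y)\neq(0,0)$. So these coefficients remain finite and nonzero at our value of $d$. By continuity they define a module of lowest weight $\phi$.

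Call $q_1^xq_3^yu_s$ the content of the box $(x,y)$, $x,y\geq0$, of the $s$-th partition. The $\psi$-eigenvalue of a basis vector is given by \eqref{action}, evaluated on its contents. It determines the multiset of contents, since the deformed Cartan matrices are invertible when $q,q_1,q_3$ are not roots of unity \cite[Section 3.1]{T}.

The contents in turn determine each partition $\lambda$. In the group ring of $q_1^\ZZ q_3^\ZZ$, the element
\[
1-(1-q_1)(1-q_3)\sum_{(x,y)\in\lambda}q_1^xq_3^y
\]
is the alternating sum of the corners of the staircase bounding $\lambda$. The homomorphism $q_1\mapsto b$, $q_3\mapsto-a$ to $\ZZ$ is strictly monotone along the staircase. So nothing cancels, and successive differences give the side lengths.

The joint spectrum is therefore simple. As all the box coefficients are nonzero, the module is irreducible. Theorem \ref{main2}(b) gives $\dim L(\phi)_k=\dim\bar S(\uu)_k$ for all $k$.

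\smallskip\noindent\emph{Conclusion.} Steps 2 and 3 prove necessity. By Step 1, $Z_k$ lies in a countable union of irreducible hypersurfaces: those in \eqref{reson}, and the sets $\{d=d_0\}$ on which $q_1^aq_3^b=1$ for some nonzero $(a,b)\in\NN^2$. Each component of $Z_k$ has codimension at most one, so it is one of these hypersurfaces. Step 4 excludes the sets $\{d=d_0\}$ on which (1) holds. This proves sufficiency.
\end{proof}

\end{document}
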